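\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\mathsf{\#P}}
\DeclareMathOperator{\susp}{susp}

\begin{document}
\title{On the M\"obius function of integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partitions of an integer $n$ form a poset $P_n$ under refinement. Determining its M\"obius function $\mu$ is listed as an unsolved problem in Stanley's \emph{Enumerative Combinatorics}. We give a negative answer in the sense of computational complexity: computing $\mu$ is $\sP$-hard even for partitions written in unary, and $|\mu|$ has no combinatorial interpretation unless the polynomial hierarchy collapses. We also show that the maximum of $|\mu|$ on $P_n$ is $n^{\Theta(n)}$, and that the suspension of every finite simplicial complex is homotopy equivalent to an interval of some~$P_n$.

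The proof of the growth estimate adapts an inversion formula and a cancellation technique that Jel\'inek, Kantor, Kyn\v{c}l and Tancer developed for the permutation poset.
\end{abstract}

\noindent\textbf{keywords}: M\"obius function, integer partition, refinement order, packing.

\section{Introduction}

For many of the posets formed by elementary combinatorial objects, the M\"obius function is given by a simple counting rule. This is so for set partitions~\cite{Stan}, for words~\cite{BjornerSubword} and for compositions~\cite{SaganVatter}. Integer partitions are an exception. Let $P_n$ be the set of partitions of $n$, where $\lambda\le\rho$ if $\rho$ can be obtained by merging parts of~$\lambda$, and let $\mu$ be the M\"obius function of this poset.

The poset $P_n$ goes back to Birkhoff~\cite{Birkhoff}, and Stanley~\cite[Exercise~3.135]{Stan} lists the determination of $\mu(\lambda,\rho)$ as an unsolved problem. The usual tools do not apply to it. The poset is not a lattice for $n\ge5$, and deciding whether $\lambda\le\rho$ is a bin packing problem, which is strongly NP-complete~\cite{GJ}. Moreover, Ziegler~\cite{Ziegler} disproved the conjecture that $P_n$ is always Cohen--Macaulay, and showed that $\mu$ need not alternate in sign.

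Formulas are accordingly known only in special situations. The cases $\lambda=1^n$ and $\lambda=2\,1^{n-2}$ are easy~\cite{Stan}. For the more general posets of multiset partitions, Hersh and Kleinberg~\cite{HK} studied a multiplicative deformation of $\mu$. Very recently, Mirzavaziri and Yaqubi~\cite{MY} evaluated $\mu$ on the intervals ending at the maximum when some element of the multiset occurs only once. As far as we know, neither the complexity nor the growth of $\mu$ on $P_n$ has been determined before.

In this paper, we show that no efficient general formula exists, under standard assumptions of complexity theory. Write $\#\Phi$ for the number of satisfying assignments of a CNF formula~$\Phi$.

\begin{theorem}\label{thm-hard}
There is a polynomial-time algorithm that, given CNF formulas $\Phi$ and $\Psi$, outputs an integer $n$ in unary and partitions $\lambda<\rho$ in $P_n$ such that
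\[
\mu(\lambda,\rho)=\#\Phi-\#\Psi.
\]
\end{theorem}

\begin{corollary}\label{cor-hard}
Let the input partitions be written in unary.
\begin{enumerate}
\item[{\rm (a)}] Computing $\mu(\lambda,\rho)$ is equivalent to $\#\mathrm{SAT}$ under polynomial-time Turing reductions.
\item[{\rm (b)}] Deciding whether $\mu(\lambda,\rho)=0$ is $\mathsf{C_=P}$-hard, and deciding whether $\mu(\lambda,\rho)>0$ is $\mathsf{PP}$-hard.
\item[{\rm (c)}] If $|\mu|$ belongs to $\sP$, then the polynomial hierarchy collapses to its second level.
\end{enumerate}
\end{corollary}

Part (a) excludes an answer in the sense of Wilf~\cite{Wilf}, that is, a formula that can be evaluated in polynomial time, unless every $\sP$ function can be so evaluated. Part (c) excludes, barring a collapse, any rule that expresses $|\mu|$ as the number of efficiently recognizable objects of polynomial size; see Ikenmeyer, Pak and Panova~\cite{IPP} for this point of view.

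Our second result describes how large $\mu$ can be. Although $P_n$ has only $e^{O(\sqrt n)}$ elements, the growth is superexponential. Let $M(n)$ be the maximum of $|\mu(\lambda,\rho)|$ over all $\lambda,\rho\in P_n$.

\begin{theorem}\label{thm-growth}
There is a constant $C$ such that for every $n\ge1$,
\[
C^{-n}\,n^{n/36}\le M(n)\le C^{n}\,n^{n/2}.
\]
In particular, $\log M(n)=\Theta(n\log n)$.
\end{theorem}

The value $\mu(\lambda,\rho)$ is the reduced Euler characteristic of the order complex $\Delta(\lambda,\rho)$ of the open interval between $\lambda$ and~$\rho$. The construction behind Theorem~\ref{thm-hard} also controls the homotopy type of this complex.

\begin{theorem}\label{thm-top}
For every finite simplicial complex $K$ there are partitions $\lambda<\rho$ such that $\Delta(\lambda,\rho)$ is homotopy equivalent to the suspension of~$K$.
\end{theorem}

Thus every finite abelian group occurs as a homology group of an interval, and intervals need not be wedges of spheres.

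The method for Theorem~\ref{thm-growth} and Proposition~\ref{pro-brick} comes from the work of Jel\'inek, Kantor, Kyn\v{c}l and Tancer~\cite{JKKT} on permutations. They compare $\mu$ with an auxiliary function $f$, a signed count of embeddings, by a formula whose correction terms are sums of $f$ over subintervals. They then cancel most of these sums by parity-exchanging switches and evaluate the remaining ones. For these two results we follow the same plan, with packings in place of embeddings. Their formula also appears in the proof of Theorem~\ref{thm-hard}, where the surviving terms are the faces of a prescribed complex. In the proof of Theorem~\ref{thm-growth}, many terms survive, but those that are extremal for a suitable linear function all have the same sign.

\section{Definitions and preliminaries}

\paragraph*{Partitions and packings}
We write $[k]=\{1,\dots,k\}$. A \emph{partition} $\lambda$ is a finite multiset of positive integers, called \emph{parts}. Their sum is $|\lambda|$ and their number is $\ell(\lambda)$. The symbol $\cup$, applied to partitions, denotes the union that adds multiplicities.

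A \emph{packing} of $\lambda$ into $\rho$ is a map from the parts of $\lambda$ to the parts of $\rho$ such that each part of $\rho$ is the sum of its preimage. Equal parts are treated here as different objects. We call the parts of $\rho$ \emph{bins}, and the preimage of a bin its \emph{content}. We have $\lambda\le\rho$ exactly when a packing exists. A composition of packings is a packing.

\paragraph*{The M\"obius function}
In a finite poset, $\mu(x,y)=0$ unless $x\le y$, and $\mu(x,x)=1$. For $x<y$, the value $\mu(x,y)$ is determined by either of the equivalent identities
\[
\sum_{z\in[x,y]}\mu(x,z)=0,\qquad \sum_{z\in[x,y]}\mu(z,y)=0.
\]
The following facts are standard; see~\cite[Chapter~3]{Stan} and~\cite[Section~10]{BjornerTop}.

\begin{fact}\label{fac-mob}
\begin{enumerate}
\item[{\rm (a)}] The value $\mu(x,y)$ is the number of chains from $x$ to $y$ of even length minus the number of those of odd length.
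\item[{\rm (b)}] The M\"obius function of a product of posets is the product of their M\"obius functions.
\item[{\rm (c)}] If $[x,y]$ has a unique atom, and this atom is not $y$, then $\mu(x,y)=0$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fac-top}
\begin{enumerate}
\item[{\rm (a)}] If a finite poset has an element $x_0$ and an order-preserving self-map $x\mapsto x^+$ with $x\le x^+\ge x_0$ for all $x$, then its order complex is contractible.
\item[{\rm (b)}] A simplicial complex that is the union of two contractible subcomplexes is homotopy equivalent to the suspension of their intersection.
\end{enumerate}
\end{fact}

\paragraph*{M\"obius function via an auxiliary function}
Part (a) of the next proposition is the formula of Jel\'inek et al.~\cite[Proposition~2.7]{JKKT}, who observe that it holds in any locally finite poset. Part (b) is a dual form.

\begin{proposition}\label{pro-form}
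Let $\lambda\le\rho$, and let $f\colon[\lambda,\rho]\to\bbZ$ be a function. Put
\[
S^\nu=\sum_{\tau\in[\nu,\rho]}f(\tau)\qquad\text{and}\qquad S_\nu=\sum_{\tau\in[\lambda,\nu]}f(\tau).
\]
\begin{enumerate}
\item[{\rm (a)}] If $f(\rho)=1$, then $\mu(\lambda,\rho)=f(\lambda)-\sum_{\nu\in[\lambda,\rho)}\mu(\lambda,\nu)S^\nu$.
\item[{\rm (b)}] We have $f(\rho)=\sum_{\nu\in[\lambda,\rho]}S_\nu\,\mu(\nu,\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Changing the order of summation gives
\[
\sum_{\nu\in[\lambda,\rho]}\mu(\lambda,\nu)S^\nu=\sum_{\tau\in[\lambda,\rho]}f(\tau)\sum_{\nu\in[\lambda,\tau]}\mu(\lambda,\nu)=f(\lambda).
\]
Separating the term $\nu=\rho$ yields (a). The same computation in the dual poset yields~(b).
\end{proof}

\paragraph*{Intervals with recognizable large parts}
We first treat a family of intervals in which all the correction terms cancel. Let $\beta=(\beta_1,\dots,\beta_r)$ be a sequence of nonnegative integers, and let $\delta$ be a partition of $\beta_1+\dots+\beta_r$. Let $B(\delta,\beta)$ be the number of tuples $(\alpha_1,\dots,\alpha_r)$ of possibly empty sequences of positive integers such that $\alpha_j$ has sum $\beta_j$, and all the entries together form the multiset~$\delta$. These tuples are the brick tabloids of E\u{g}ecio\u{g}lu and Remmel~\cite{ER}.

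\begin{proposition}\label{pro-brick}
Let $c_1,\dots,c_r$ be positive integers such that $c_1$ exceeds every $\beta_j$ and every part of $\delta$, and $c_j+\beta_j<c_{j+1}$ for $j<r$. If $\lambda=\delta\cup\{c_1,\dots,c_r\}$ and $\rho=\{c_1+\beta_1,\dots,c_r+\beta_r\}$, then
\[
\mu(\lambda,\rho)=(-1)^{\ell(\delta)}B(\delta,\beta).
\]
\end{proposition}

\begin{proof}
If $\lambda\not\le\rho$, both sides are zero, so assume $\lambda\le\rho$. In a packing of $\lambda$ into $\rho$, the part $c_r$ must go to the largest bin, where it leaves room smaller than~$c_1$. Continuing downwards, we see that $c_j$ goes to the bin $c_j+\beta_j$ for every~$j$. Hence each $\nu\in[\lambda,\rho]$ consists of $r$ parts $c_j+\beta_j-\beta_j(\nu)$, with $0\le\beta_j(\nu)\le\beta_j$, and of a multiset $\delta(\nu)$ of parts smaller than~$c_1$. Packings between elements of $[\lambda,\rho]$ send the $j$th large part to the $j$th large part.

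Define $f(\tau)=(-1)^{\ell(\delta(\tau))}B(\delta(\tau),\beta(\tau))$, so that $f(\rho)=1$. Then $S^\nu$ is a signed count of the tuples $(\alpha_1,\dots,\alpha_r)$ with the following two properties. First, the sum $|\alpha_j|$ of $\alpha_j$ is at most $\beta_j(\nu)$. Second, $\delta(\nu)$ packs into the multiset formed by all the entries and all the nonzero differences $\beta_j(\nu)-|\alpha_j|$. The sign is the parity of the number of entries.

For $\nu\ne\rho$, fix $j$ with $\beta_j(\nu)>0$. If $\beta_j(\nu)-|\alpha_j|$ is positive, append it to $\alpha_j$; otherwise delete the last entry of~$\alpha_j$. This switch is an involution that changes the sign and preserves the multiset in the second property. So $S^\nu=0$, and Proposition~\ref{pro-form}(a) gives $\mu(\lambda,\rho)=f(\lambda)$.
\end{proof}

The case $r=1$ is in essence the formula of Mirzavaziri and Yaqubi~\cite{MY}. On the intervals of Proposition~\ref{pro-brick}, the function $\mu$ alternates in sign and is at most $2^n$ in absolute value. For our theorems we therefore need large parts that can be sent to the bins in more than one way.

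\paragraph*{Sidon sequences}
For a given $r$, the numbers $\sigma_j=3rj^2+j$, $j\in[r]$, have the \emph{Sidon property}: the sum $\sigma_i+\sigma_j$ determines the multiset $\{i,j\}$. Indeed, its remainder modulo $3r$ is $i+j$, and the quotient is $i^2+j^2$.

\section{Proof of Theorems~\ref{thm-hard} and~\ref{thm-top}}

\subsection{Outline of the proof}

Fix $v,m\ge1$ and distinct subsets $N_1,\dots,N_m$ of $[v]$, and consider the simplicial complex
\[
K=\{F\subseteq[v];\ F\cap N_i=\emptyset\text{ for some }i\in[m]\}.
\]
Fix also distinct integers $a_1,\dots,a_v>12$ that are \emph{admissible}, meaning that for each $i$, no subset of $[v]$ other than $N_i$ has the sum $\sum_{k\in N_i}a_k$. Put $A=a_1+\dots+a_v$. Both theorems follow from the next statement.

\begin{proposition}\label{pro-main}
In time polynomial in $m$ and $A$, one can construct partitions $\lambda<\rho$, with $|\rho|$ polynomial in $m$ and $A$, such that
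\[
\mu(\lambda,\rho)=\sum_{F\in K}(-1)^{|F|}\qquad\text{and}\qquad\Delta(\lambda,\rho)\simeq\susp K.
\]
\end{proposition}

The packings of $\lambda$ into $\rho$ will be of two types, and each type will give an order ideal of $[\lambda,\rho)$. The two ideals will cover $[\lambda,\rho)$ and meet in a copy of~$K$. A single bin of size $12$ will cancel the contribution of everything outside this copy.

Ziegler's counterexample~\cite{Ziegler} also exploits unrelated packings of one partition into another. The cancellation is close to the diamond-tipped intervals of Brignall et al.~\cite{Zeros}, and a cyclic shift is used to combine two instances of a packing problem in~\cite{IPP}.

\subsection{The light parts}

Put $W=2A+1$, $b=W+1$ and $w_i=W-\sum_{k\in N_i}a_k$, so that
\[
A<W/2<w_i\le W<b.
\]
Let $\delta$ consist of four $3$s, three $4$s, the parts $a_1,\dots,a_v$ and $w_1,\dots,w_m$, and $v$ copies of~$b$. We call these parts \emph{light}. Put $X=|\delta|-24-W$, which is positive. Define two partitions of $|\delta|-12$ by
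\[
\delta_1=\{3,3,3,3,\,w_1,\dots,w_m,\,a_1+b,\dots,a_v+b\},\qquad \delta_2=\{4,4,4,W,X\}.
\]

\begin{lemma}\label{lem-light}
\begin{enumerate}
\item[{\rm (a)}] The packings of $\delta$ into $\delta_1\cup\{12\}$ are the maps in which the bin $12$ receives the three $4$s, each bin $a_k+b$ receives $a_k$ and a copy of $b$, and every other bin receives one part of its own size.
\item[{\rm (b)}] The packings of $\delta$ into $\delta_2\cup\{12\}$ are the maps in which the bin $12$ receives the four $3$s, each bin $4$ receives a $4$, the bin $W$ receives $\{w_i\}\cup\{a_k;\ k\in N_i\}$ for some $i$, and the bin $X$ receives the rest.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps described are packings, so we only need the converse.

In (a), the bins of size $3$ use up the $3$s, and then the bin $12$ needs all the $4$s. The copies of $b$ fit only into the bins $a_k+b$, one into each. The room they leave is too small for any $w_i$, so the parts $w_i$ go to the bins $w_1,\dots,w_m$. No bin holds two of them, and together they fill these bins, so each lies in a bin of its own size. The $v$ parts $a_k$ must fill the remaining room in $v$ bins, so each of these bins receives one of them.

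In (b), the bins of size $4$ use up the $4$s, and then the bin $12$ needs all the $3$s. The bin $W$ contains no $b$, and it contains exactly one $w_i$ because $A<W/2<w_i$. By admissibility, the rest of its content is $\{a_k;\ k\in N_i\}$.
\end{proof}

\subsection{Two types of packings}

Put $q=\ell(\delta_1)=m+v+4$ and $r=q+7$. In this subsection, indices lie in $[r]$ and are taken modulo~$r$. Let $x_1,\dots,x_q$ be the parts of $\delta_1$, let $y_{q+3},\dots,y_{q+7}$ be the parts of $\delta_2$, and let all the other $x_j$ and $y_j$ be zero. Define $z_1=0$ and $z_{j+1}=z_j+y_j-x_j$. This is consistent modulo $r$ because $|\delta_1|=|\delta_2|$, and we have $|z_j|\le|\delta|$.

Let $\sigma_j=3rj^2+j$, $\sigma=\sigma_r$ and $T=5|\delta|$. Define
\begin{align*}
H_j&=T(20\sigma-\sigma_{j-1}-\sigma_j)+z_j,\\
U_j&=T(4\sigma+\sigma_j),\\
C_j&=T(24\sigma-\sigma_j)+z_j+y_j.
\end{align*}
We call the numbers $H_j$ \emph{heavy} and the numbers $U_j$ \emph{medium}. They satisfy
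\begin{equation}\label{eq-two}
C_j=H_{j+1}+U_{j+1}+x_j=H_j+U_{j-1}+y_j,
\end{equation}
as well as
\begin{equation}\label{eq-sizes}
H_j>17\sigma T,\qquad 4\sigma T<U_j\le5\sigma T,\qquad C_j<24\sigma T.
\end{equation}
The required partitions are
\[
\lambda=\delta\cup\{H_1,\dots,H_r,U_1,\dots,U_r\},\qquad \rho=\{12,C_1,\dots,C_r\}.
\]
By~\eqref{eq-two}, we have $|\lambda|=|\rho|$. This number is $O(r^4|\delta|)$, which is polynomial in $m$ and~$A$.

\begin{lemma}\label{lem-types}
Every packing of $\lambda$ into $\rho$ has one of the following two types.
\begin{itemize}
\item Type 1: each bin $C_j$ contains $H_{j+1}$, $U_{j+1}$ and light parts of sum $x_j$.
\item Type 2: each bin $C_j$ contains $H_j$, $U_{j-1}$ and light parts of sum $y_j$.
\end{itemize}
The packings of type $t$ correspond to the packings of $\delta$ into $\delta_t\cup\{12\}$.
\end{lemma}

\begin{proof}
The bin $12$ contains only light parts. By~\eqref{eq-sizes}, no bin holds two heavy parts, so each $C_j$ holds exactly one. It then has room for at most one medium part, so it holds exactly one of these too. Suppose that $C_j$ contains $H_i$, $U_k$ and light parts of sum~$x$. Then
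\[
T(\sigma_{i-1}+\sigma_i-\sigma_j-\sigma_k)=z_i-z_j+x-y_j.
\]
The right-hand side has absolute value at most $3|\delta|<T$, so both sides are zero. By the Sidon property, $\{j,k\}=\{i-1,i\}$. Thus $(i,k)$ is $(j+1,j+1)$ or $(j,j-1)$.

If $C_j$ contains $H_{j+1}$, then $C_{j+1}$ must contain $H_{j+2}$, and so on around the cycle. Hence the same alternative holds for all~$j$. The remaining assertions follow from~\eqref{eq-two}.
\end{proof}

\begin{lemma}\label{lem-pairs}
If two parts of $\lambda$ share a bin in some packing of type 1 and also in some packing of type 2, then one of them is some $a_k$ and the other is a copy of~$b$.
\end{lemma}

\begin{proof}
Two heavy parts never share a bin, and neither do two medium parts. The part $H_i$ lies with $U_i$ in type 1 and with $U_{i-1}$ in type~2. A heavy or medium part that lies with a light part has its index in $\{2,\dots,q+1\}$ in type 1, and in $\{q+2,\dots,q+7\}$ in type~2. So both parts are light. By Lemma~\ref{lem-light}(a), they are two $4$s or a pair $a_k,b$. By Lemma~\ref{lem-light}(b), the $4$s lie in different bins in type~2.
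\end{proof}

Many packings of $\lambda$ may lead to the same intermediate partition. The next lemma shows that this does not mix the two types.

\begin{lemma}\label{lem-indep}
Let $\nu\in[\lambda,\rho)$, and let $h$ be a packing of $\nu$ into~$\rho$. Then the compositions $h\circ g$, where $g$ is a packing of $\lambda$ into $\nu$, all have the same type.
\end{lemma}

\begin{proof}
Suppose that $h\circ g$ has type 1 and $h\circ g'$ has type~2. The content of a bin under $h$ is then a coarsening of its contents under both $h\circ g$ and $h\circ g'$. We show that it is a single part, contrary to $\nu\ne\rho$.

For the bin $12$, every part of the content is divisible by both $4$ and $3$, so the content is $\{12\}$.

For a bin $C_j$, one of $x_j$ and $y_j$ is zero. In the corresponding type, $C_j$ contains only a heavy part and a medium part~$U_k$. If the content under $h$ is not a single part, it therefore includes~$U_k$. So $U_k$ is a sum of parts contained in $C_j$ in the other type. These are a heavy part, a medium part $U_{k'}$ with $k'\neq k$, and light parts of sum at most~$|\delta|$. This is impossible, because the heavy part exceeds $U_k$, while $U_k>|\delta|$ and $|U_k-U_{k'}|\ge T>|\delta|$.
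\end{proof}

We call this common type the \emph{type} of~$h$.

\subsection{The two ideals}

For $t\in\{1,2\}$, let $\cI_t$ be the set of those $\nu\in[\lambda,\rho)$ that have a packing of type $t$ into~$\rho$. If $h$ has type $t$, then so does its composition with any packing from a smaller element of $[\lambda,\rho)$. Hence $\cI_1$ and $\cI_2$ are order ideals of $[\lambda,\rho)$. Their union is $[\lambda,\rho)$.

For $F\subseteq[v]$, let $\lambda_F$ be obtained from $\lambda$ by merging $a_k$ with a copy of $b$ for each $k\in F$. The set $F$ can be read off from the parts of $\lambda_F$ that lie strictly between $b$ and~$2b$.

\begin{lemma}\label{lem-cap}
The map $F\mapsto\lambda_F$ is an isomorphism from $(K,\subseteq)$ onto $\cI_1\cap\cI_2$.
\end{lemma}

\begin{proof}
Let $F\in K$, say $F\cap N_i=\emptyset$. By Lemma~\ref{lem-light}, $\lambda_F$ has a packing of type~1. It also has one of type 2, with $w_i$ in the place of the bin $W$ and all the merged parts in the place of the bin~$X$. So $\lambda_F\in\cI_1\cap\cI_2$.

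Conversely, let $\nu\in\cI_1\cap\cI_2$, and let $g$ be any packing of $\lambda$ into~$\nu$. It can be continued to a packing into $\rho$ of either type. By Lemma~\ref{lem-pairs}, $g$ merges only pairs $a_k,b$, so $\nu=\lambda_F$ for some~$F$. In the continuation of type 2, each $a_k$ with $k\in F$ lies with a copy of~$b$. By Lemma~\ref{lem-light}(b), $F$ is disjoint from some~$N_i$.

Clearly $F\subseteq F'$ implies $\lambda_F\le\lambda_{F'}$. If $\lambda_F\le\lambda_{F'}$ with $F'\in K$, then some packing of $\lambda$ into $\lambda_{F'}$ merges $a_k$ with $b$ for all $k\in F$. By the previous paragraph, this packing merges exactly the pairs indexed by~$F'$. Hence $F\subseteq F'$.
\end{proof}

Put $e_1=4$ and $e_2=3$, and let $Q_t$ be the poset of partitions of $12$ into multiples of~$e_t$. Thus $Q_1\cong P_3$ and $Q_2\cong P_4$. Each $Q_t$ has a unique atom $\kappa_t$, namely $\kappa_1=\{8,4\}$ and $\kappa_2=\{6,3,3\}$, and this atom is not the maximum.

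Fix $t$. For $\nu\in\cI_t\cup\{\rho\}$, write $\nu=\nu^\circ\cup\nu^\bullet$, where $\nu^\circ$ consists of the parts that are at most $12$ and divisible by~$e_t$. Let $R_t$ be the set of all the partitions $\nu^\bullet$, ordered by refinement.

\begin{lemma}\label{lem-prod}
The map $\nu\mapsto(\nu^\circ,\nu^\bullet)$ is an isomorphism from $\cI_t\cup\{\rho\}$ onto $Q_t\times R_t$.
\end{lemma}

\begin{proof}
In a packing of $\lambda$ of type $t$, the bin $12$ receives all the parts~$e_t$. Every other bin receives at most one part that is at most $12$, and this part is not divisible by~$e_t$. Therefore a packing of type $t$ of $\nu\in\cI_t$ sends exactly the parts of $\nu^\circ$ to the bin~$12$. In particular, $\nu^\circ\in Q_t$.

Replacing $\nu^\circ$ by any other element of $Q_t$ affects only the bin $12$, so it gives an element of $\cI_t\cup\{\rho\}$ again. Hence the map is a bijection, and its inverse clearly preserves the order.

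Let $g$ be a packing of $\nu$ into $\nu'\in\cI_t$, and let $h$ be a packing of $\nu'$ of type~$t$. Since $h\circ g$ has type $t$, the packing $g$ sends $\nu^\circ$ to $\nu'^\circ$ and $\nu^\bullet$ to $\nu'^\bullet$. Likewise, a packing of $\nu$ of type $t$ shows that $\nu^\circ\le\rho^\circ$ and $\nu^\bullet\le\rho^\bullet$. So the map preserves the order too.
\end{proof}

\subsection{Adding up the contributions}

\begin{proof}[Proof of Proposition~\ref{pro-main}]
Let $\rho_t\in\cI_t$ be obtained from $\rho$ by replacing the part $12$ with~$\kappa_t$. We apply Proposition~\ref{pro-form}(a) to the function with $f(\rho)=1$, $f(\rho_1)=f(\rho_2)=-1$, and all other values zero. Then $S^\nu$ is one minus the number of indices $t$ with $\nu\le\rho_t$.

Suppose that $\nu$ lies in exactly one ideal~$\cI_t$. If $\nu\le\rho_t$, then $S^\nu=0$. Otherwise, Lemma~\ref{lem-prod} shows that $\nu^\circ>\kappa_t$, and $\mu(\lambda,\nu)=0$ by Fact~\ref{fac-mob}(b) and~(c). In both cases the term of $\nu$ vanishes.

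The remaining elements are the partitions $\lambda_F$ with $F\in K$. They lie below both $\rho_1$ and $\rho_2$, so $S^{\lambda_F}=-1$. By Lemma~\ref{lem-cap}, the interval $[\lambda,\lambda_F]$ is a Boolean lattice. Since $f(\lambda)=0$, we obtain
\[
\mu(\lambda,\rho)=\sum_{F\in K}\mu(\lambda,\lambda_F)=\sum_{F\in K}(-1)^{|F|}.
\]

For the homotopy type, let $\nu\in\cI_t\setminus\{\lambda\}$. If $\nu^\circ$ is the minimum of $Q_t$, let $\nu^+=\kappa_t\cup\nu^\bullet$; otherwise let $\nu^+=\nu$. By Lemma~\ref{lem-prod}, this is an order-preserving self-map of $\cI_t\setminus\{\lambda\}$, and $\nu\le\nu^+\ge\kappa_t\cup\lambda^\bullet$. So the order complex of $\cI_t\setminus\{\lambda\}$ is contractible by Fact~\ref{fac-top}(a). As $\cI_1$ and $\cI_2$ are ideals, these two complexes cover $\Delta(\lambda,\rho)$. Their intersection is the barycentric subdivision of $K$ by Lemma~\ref{lem-cap}, and Fact~\ref{fac-top}(b) completes the proof.
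\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-top}]
Take for $N_1,\dots,N_m$ the complements of the facets of the given complex. The numbers $a_k=13\cdot2^k$ are admissible, so Proposition~\ref{pro-main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
For a graph $G$, let $Z(G)=\sum_I(-1)^{|I|}$, where $I$ runs over the independent sets of~$G$. Suppose that $G$ has the vertex set $[v]$ and the edges $N_1,\dots,N_m$, with $m\ge1$. Take the Sidon sequence $\sigma_k=3vk^2+k$ and put $a_k=12\sigma_v+\sigma_k$. A subset with the same sum as an edge must have two elements, so these numbers are admissible. Moreover, $A$ is polynomial in~$v$. The faces of $K$ are the complements of the sets that are not independent. Since the sum of $(-1)^{|I|}$ over all $I\subseteq[v]$ is zero, Proposition~\ref{pro-main} gives
\begin{equation}\label{eq-Z}
\mu(\lambda,\rho)=(-1)^{v+1}Z(G).
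\end{equation}

Roune and S\'aenz-de-Cabez\'on~\cite[Section~2.3]{RS} construct, in polynomial time, a graph $G_\Phi$ with $Z(G_\Phi)=(-1)^k\#\Phi$ for a CNF formula $\Phi$ with $k$ variables. It has a triangle for each variable, two of whose vertices are the literals, and a vertex for each clause, adjacent to the literals of that clause.

The function $Z$ is multiplicative over disjoint unions. It equals $-1$ for an edge and $-2$ for a triangle. By adding a disjoint edge where necessary, we thus find graphs $G_1$ and $G_2$ with $Z(G_1)=\#\Phi$ and $Z(G_2)=-\#\Psi$. Let $G_3$ be the disjoint union of an edge and a triangle, so $Z(G_3)=2$. Let $G$ consist of disjoint copies of $G_1$, $G_2$ and $G_3$ together with all the edges between different copies. Every nonempty independent set of $G$ lies in one copy, and hence
\[
Z(G)=Z(G_1)+Z(G_2)+Z(G_3)-2=\#\Phi-\#\Psi.
\]
If $G$ has an odd number of vertices, we apply~\eqref{eq-Z} to~$G$. Otherwise we first add a disjoint edge, which reverses the sign of~$Z$.
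\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-hard}]
By the parsimonious Cook--Levin theorem, every difference of two $\sP$ functions can be written as $\#\Phi-\#\Psi$ with $\Phi$ and $\Psi$ computable in polynomial time. The classes $\mathsf{C_=P}$ and $\mathsf{PP}$ consist of the languages defined by such a difference being zero and positive, respectively. So Theorem~\ref{thm-hard} gives (b) and the hardness in~(a).

Conversely, chains in $P_n$ have at most $n$ elements, and comparability is in $\mathsf{NP}$. By Fact~\ref{fac-mob}(a), $\mu$ is a difference of two functions in $\sP^{\mathsf{NP}}$. Such functions are computable in polynomial time with a $\sP$ oracle, by a theorem of Toda and Watanabe~\cite{TW}.

Finally, if $|\mu|\in\sP$, then (b) gives $\mathsf{C_=P}\subseteq\mathsf{coNP}$. This inclusion collapses the polynomial hierarchy to its second level~\cite[Section~3.1]{IPP}.
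\end{proof}

\section{Proof of Theorem~\ref{thm-growth}}

\subsection{Outline of the proof}

Erd\H{o}s, Guy and Moon~\cite{EGM} proved that $P_n$ has at most $c^nn^{n/2}$ maximal chains, for a constant~$c$. Each of them has $2^n$ subsets, so the upper bound follows from Fact~\ref{fac-mob}(a).

For the lower bound, fix an integer $D\ge2$ and put $L=3D+2$. Let $\rho$ consist of $D$ parts $2L-1$, $D$ parts $2L$, and $D^2+2$ parts~$6$. It is a partition of
\[
n=18D^2+7D+12.
\]
We call a part \emph{large} if it exceeds $L$, and \emph{small} otherwise. Let $\gamma_\rho$ be the multiset of large parts of~$\rho$. No bin of $\rho$ can hold two large parts.

The source of the growth is that two large parts $c,c+1$ can turn into $c+3,c+4$ in two ways. Each can absorb a $3$, or they can exchange their order and absorb three $2$s between them. We will apply Proposition~\ref{pro-form}(b) to a function $f$ supported on at most four partitions. This ambiguity will appear as an inner sum equal to $-1$, and we will show that long sequences of such steps contribute without cancellation.

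\subsection{Signatures}

Every nonnegative integer $d\ne1$ has a unique expression
\[
d=2I(d)+3J(d)+6R(d),\qquad I(d)\in\{0,1,2\},\quad J(d)\in\{0,1\},\quad R(d)\ge0.
\]
Any way of writing $d$ as a sum of $2$s, $3$s and $6$s uses at least $I(d)$ twos and at least $J(d)$ threes, as we see by reducing modulo $3$ and modulo~$2$.

Let $\cA$ be the set of partitions $\nu\le\rho$ that have exactly $2D$ large parts and no part~$1$. The \emph{signature} of $\nu\in\cA$ is the triple $(\gamma,p,q)$, where $\gamma$ is the multiset of large parts of $\nu$, and $p$ and $q$ are the sums of $I(d)$ and of $J(d)$ over the small parts $d$ of~$\nu$. Note that
\begin{equation}\label{eq-mod}
|\gamma|+2p+3q\equiv n\pmod 6.
\end{equation}
From now on, a signature means the signature of some element of~$\cA$. For a signature $s$, define
\[
m(s)=\sum_{\nu\in\cA\text{ with signature }s}\mu(\nu,\rho).
\]

Let $\gamma$ and $\gamma'$ be multisets of $2D$ large parts. A \emph{matching} is a bijection from $\gamma$ to $\gamma'$ that increases the parts by amounts $d_1,\dots,d_{2D}$, all nonnegative and different from~$1$. Its \emph{cost} is the pair $(X,Y)=(\sum_iI(d_i),\sum_iJ(d_i))$. Let $\cU(\gamma,\gamma')$ be the set of pairs $(x,y)\in\bbZ^2$ such that $x\ge X$ and $y\ge Y$ for the cost $(X,Y)$ of some matching.

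\begin{lemma}\label{lem-order}
Let $\tau\in P_n$ consist of a multiset $\gamma$ of $2D$ large parts, $p$ twos, $q$ threes and some sixes. Then $[\tau,\rho]\subseteq\cA$. Moreover, if $\nu\in\cA$ has the signature $(\gamma',p',q')$, then
\[
\tau\le\nu\iff(p-p',q-q')\in\cU(\gamma,\gamma').
\]
\end{lemma}

\begin{proof}
Any $\nu\le\rho$ has at most $2D$ large parts, and none of its parts exceeds~$2L$. So a packing of $\tau$ into $\nu$ maps the large parts of $\tau$ bijectively onto those of~$\nu$. Since $\tau$ has no part $1$, we have $\nu\in\cA$, and this bijection is a matching. The small parts of $\tau$ are divided into groups whose sums are the increments $d_i$ and the small parts of~$\nu$. Counting the twos and threes gives $p\ge X+p'$ and $q\ge Y+q'$, where $(X,Y)$ is the cost of the matching.

Conversely, suppose that a matching satisfies these inequalities. For each increment and each small part of $\nu$, say of size $d$, set aside $I(d)$ twos and $J(d)$ threes of~$\tau$. The room still to be filled in each part of $\nu$ is a multiple of~$6$. Hence the unused parts of $\tau$ have a sum divisible by $6$, so the number of unused twos is divisible by $3$ and the number of unused threes is even. The unused parts can therefore be arranged into groups of sum $6$, and these fill the remaining room.
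\end{proof}

\subsection{The inner sums}

Fix a signature $s=(\gamma,p,q)$. Take a partition in $\cA$ with this signature and split each small part $d$ into $I(d)$ twos, $J(d)$ threes and $R(d)$ sixes. The resulting partition $\tau$ lies in $\cA$ and has the form considered in Lemma~\ref{lem-order}.

For $\eps=(\eps_1,\eps_2)\in\{0,1\}^2$, let $\tau^\eps$ be obtained from $\tau$ by merging three twos into a six if $\eps_1=1$, and two threes into a six if $\eps_2=1$. It is defined only when $\tau$ has enough twos and threes. Let $f_s$ be the function on $[\tau,\rho]$ that equals $(-1)^{\eps_1+\eps_2}$ at each $\tau^\eps$ in this interval, and zero elsewhere.

Let $\nu\in[\tau,\rho]$ have the signature $s'=(\gamma',p',q')$, and put $x=p-p'$ and $y=q-q'$. Let $u$ be the indicator function of $\cU(\gamma,\gamma')$. By Lemma~\ref{lem-order}, the inner sum $S_\nu$ of $f_s$ is
\begin{equation}\label{eq-S}
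S(s,s')=u(x,y)-u(x-3,y)-u(x,y-2)+u(x-3,y-2).
\end{equation}
An undefined $\tau^\eps$ causes no exception, since $u$ vanishes when an argument is negative. We use~\eqref{eq-S} to define $S(s,s')$ for all signatures~$s'$. It is zero when $\nu\in\cA\setminus[\tau,\rho]$, again by Lemma~\ref{lem-order}. Proposition~\ref{pro-form}(b) now reads
\begin{equation}\label{eq-rec}
f_s(\rho)=\sum_{s'}S(s,s')\,m(s').
\end{equation}

Define the \emph{height} of the signature $s$ by $e(s)=2|\gamma|+2p+3q$.

\begin{lemma}\label{lem-height}
We have $S(s,s)=1$. If $s'\ne s$ and $S(s,s')\ne0$, then $|\gamma'|>|\gamma|$ and $e(s')\ge e(s)$. If moreover $e(s')=e(s)$, then $S(s,s')=-1$.
\end{lemma}

\begin{proof}
The first claim holds because $\cU(\gamma,\gamma)$ is the set of all nonnegative pairs. Put $g=|\gamma'|-|\gamma|$, so that $e(s')-e(s)=2g-2x-3y$. The cost $(X,Y)$ of any matching satisfies
\[
2X+3Y\le g\qquad\text{and}\qquad 2X+3Y\equiv g\pmod 6.
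\]
By~\eqref{eq-mod}, we also have $2x+3y\equiv g\pmod 6$. Hence $X\equiv x\pmod 3$ and $Y\equiv y\pmod2$.

Since $u$ is nondecreasing in both arguments, the four terms in~\eqref{eq-S} cancel in pairs except in two cases.

\emph{Case A: only $u(x,y)$ equals $1$.} Then $S(s,s')=1$. Take a cost with $X\le x$ and $Y\le y$. As $u(x-3,y)=u(x,y-2)=0$, the congruences force $(X,Y)=(x,y)$. Thus $2x+3y\le g$.

\emph{Case B: only $u(x-3,y-2)$ equals $0$.} Then $S(s,s')=-1$. There is a cost with $X\le x-3$ and $Y\le y$. It cannot satisfy $Y\le y-2$, so $Y=y$, and $3y\le g$. In the same way, $2x\le g$. Thus $2x+3y\le2g$.

In both cases a matching exists and $x,y\ge0$. If $g=0$, then $\gamma=\gamma'$ and $x=y=0$, so $s=s'$. Otherwise $g>0$, and we get $e(s')>e(s)$ in Case~A and $e(s')\ge e(s)$ in Case~B.
\end{proof}

\subsection{Counting the extremal terms}

Let $s_0=(\gamma_\rho,3,2)$. This is the signature of the partition obtained from $\rho$ by splitting one six into twos and another into threes. Let $\Gamma$ be the directed graph whose vertices are the signatures of height $e(s_0)$, with an edge from $s$ to $s'$ whenever $S(s,s')=-1$. It is acyclic by Lemma~\ref{lem-height}.

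\begin{lemma}\label{lem-paths}
If $e(s)>e(s_0)$, then $m(s)=0$. If $e(s)=e(s_0)$, then $m(s)$ is the number of directed paths from $s$ to $s_0$ in~$\Gamma$.
\end{lemma}

\begin{proof}
The value $f_s(\rho)$ is nonzero only if $\tau^\eps=\rho$ for some $\eps$, that is, if $s=(\gamma_\rho,3\eps_1,2\eps_2)$. Among these four signatures, $s_0$ alone has the largest height, and $f_{s_0}(\rho)=1$. Rewrite~\eqref{eq-rec} as
\[
m(s)=f_s(\rho)-\sum_{s'\ne s}S(s,s')\,m(s').
\]
By Lemma~\ref{lem-height}, only signatures with $|\gamma'|>|\gamma|$ and $e(s')\ge e(s)$ contribute to the sum, and we argue by downward induction on~$|\gamma|$.

If $e(s)>e(s_0)$, then all the terms on the right are zero. If $e(s)=e(s_0)$, then the signatures of larger height contribute nothing, and those of equal height have $S(s,s')\in\{0,-1\}$. Therefore $m(s)$ is the sum of $m(s')$ over the edges from $s$ to $s'$, plus one if $s=s_0$. The number of paths satisfies the same recurrence.
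\end{proof}

It remains to find many paths. Let $t=(t_1,\dots,t_D)$, with $D\ge t_1\ge\dots\ge t_D\ge0$, be a Young diagram inside the $D\times D$ square, and let $k=D^2-\sum_it_i$ be the number of missing cells. Define
\[
\gamma_t=\bigcup_{i=1}^D\{L+1+3t_i,\ L+2+3t_i\},\qquad s_t=(\gamma_t,\,3k+3,\,2k+2).
\]
Distinct diagrams give distinct triples, and the full square gives~$s_0$.

\begin{lemma}\label{lem-young}
Each $s_t$ is a vertex of~$\Gamma$. If $t'$ is obtained from $t$ by adding a cell, then $\Gamma$ has an edge from $s_t$ to~$s_{t'}$.
\end{lemma}

\begin{proof}
Consider the partition formed by $\gamma_t$, $3k+3$ twos, $2k+2$ threes and $D^2-k$ sixes. Adding $2k$ of the threes to the large parts turns $\gamma_t$ into~$\gamma_\rho$. The remaining small parts can be grouped into $(k+1)+1+(D^2-k)=D^2+2$ sixes. So this partition belongs to $\cA$, and its signature is~$s_t$. Since $|\gamma_t|=|\gamma_\rho|-6k$, we have $e(s_t)=e(s_0)$.

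Adding a cell replaces two parts $c,c+1$ by $c+3,c+4$, and gives $(x,y)=(3,2)$ in~\eqref{eq-S}. The matching $c\mapsto c+3$, $c+1\mapsto c+4$ has the cost $(0,2)$. The matching $c\mapsto c+4$, $c+1\mapsto c+3$ has the cost $(3,0)$. A matching of cost $(0,0)$ would have increments divisible by $6$ with sum $6$, so it would change only one part. This is impossible, because the multiplicities of both $c$ and $c+1$ decrease. Hence $S(s_t,s_{t'})=1-1-1+0=-1$.
\end{proof}

\paragraph*{Final count}
Start with the empty diagram and fill the square one antidiagonal at a time, taking the cells of each antidiagonal in any order. By Lemma~\ref{lem-young}, every such filling gives a different path in $\Gamma$ from $s_\emptyset$ to~$s_0$. The lengths $l_1,\dots,l_{2D-1}$ of the antidiagonals have the sum $D^2$, so their average exceeds $D/2$. Lemma~\ref{lem-paths} and the convexity of $l\log l$ give
\[
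m(s_\emptyset)\ge\prod_jl_j!\ge\prod_j(l_j/\mathrm{e})^{l_j}\ge\Bigl(\frac{D}{2\mathrm{e}}\Bigr)^{D^2}.
\]
The number $m(s_\emptyset)$ is a sum of at most $|P_n|\le2^n$ values of~$\mu$. Consequently,
\[
M(n)\ge2^{-n}\Bigl(\frac{D}{2\mathrm{e}}\Bigr)^{D^2}\qquad\text{for }n=18D^2+7D+12.
\]

Adding a part $1$ embeds $P_n$ into $P_{n+1}$ as an order ideal, so $M$ is nondecreasing. For an arbitrary large $n$, take the largest $D$ with $18D^2+7D+12\le n$. Then $D^2=n/18-O(\sqrt n)$, and $\log M(n)\ge\frac{n}{36}\log n-O(n)$. Small values of $n$ are covered by enlarging $C$, since $M(n)\ge1$. This completes the proof of Theorem~\ref{thm-growth}.

\section{Further directions and open problems}

Theorem~\ref{thm-growth} determines $\log M(n)$ up to a constant factor. We have not tried to optimize the constant $1/36$.

\begin{problem}
Does $\log M(n)/(n\log n)$ converge, and to what value?
\end{problem}

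In all our constructions, the partition $\rho$ has many parts, and we do not know whether this is necessary. When $\rho=\{n\}$ and $\lambda$ has a part larger than $n/2$, Proposition~\ref{pro-brick} shows that $|\mu(\lambda,\rho)|$ is a multinomial coefficient.

\begin{problem}
Is computing $\mu(\lambda,\{n\})$ a $\sP$-hard problem for $\lambda$ written in unary? Can $|\mu(\lambda,\{n\})|$ be superexponential in~$n$?
\end{problem}

The poset $P_n$ is also the poset of factorizations of the $n$th power of a prime. A positive answer to the last question would therefore refute a conjecture recorded in~\cite{MY}, that the sum of $|\mu(x,N)|$ over the factorizations $x$ of $N$ is bounded by a power of~$N$.

\paragraph*{Fundamental groups}
The suspension in Theorem~\ref{thm-top} appears because we cover the interval by two contractible pieces. In particular, the theorem yields only free fundamental groups.

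\begin{problem}
Is every finite simplicial complex itself homotopy equivalent to an interval of some~$P_n$?
\end{problem}

\end{document}
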